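\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{rolling}{Blaschke's Rolling Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the extreme property of lunes on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borisenko and Drach showed that lunes, and only lunes, enclose the least area
among closed embedded spherical curves of given length with geodesic curvature
at least $\lambda>0$. We derive this theorem, including its equality case and
with no smoothness assumptions, from one identity for the Frenet frame and
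Jensen's inequality for four numbers.
\end{abstract}

\section*{Introduction}

In the model plane of constant curvature $c$, the length $L$ of a simple closed
curve and the area $A$ inside it obey the isoperimetric inequality
\[
L^2-4\pi A+cA^2\geqslant 0
\]
(see~\cite{BZ}). Length alone gives no lower bound for the area, since a curve
may be long and thin. Such a bound does appear when the curvature is kept above
a positive constant. The extremal curve is then a \emph{lune}, which consists
of two circular arcs of the least admissible curvature.

\begin{theorem}[\cite{BD1}]\label{plane}
A closed embedded curve in the Euclidean plane with curvature at least
$\lambda>0$ satisfies
\[
A\geqslant \frac{L}{2\lambda}-\frac1{\lambda^2}\sin\frac{\lambda L}{2},
\]
with equality exactly for lunes.
\end{theorem}

Borisenko and Drach~\cite{BD2} found the spherical counterpart of this
statement, which is Theorem~\ref{main} below. For the Lobachevsky plane and for
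Alexandrov surfaces see~\cite{Dr} and~\cite{Bor}. The proof in~\cite{BD2}
obtains a minimizer by compactness, applies Pontryagin's Maximum Principle to
it, excludes singular trajectories by the generalized Legendre--Clebsch
condition, and treats the remaining circular polygons by Steiner's four-bar
linkage.

Other proofs of Theorem~\ref{plane} are given in~\cite{FKV,DT1}. The method
of~\cite{DT1}, based on inner parallel polygons, was carried over to the
Lobachevsky plane in~\cite{DST}, where it is noted that the argument does not
work on the sphere. Recently Drach and Tatarko~\cite{DT2} solved the problem
in all space forms of all dimensions, and so gave a second proof of
Theorem~\ref{main}. They combine the sharp reverse inradius inequality
of~\cite{DT1} and its equality case with an estimate on Voronoi cells, a
comparison with a family of truncated lenses, and approximation by polytopes.

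In this paper we prove Theorem~\ref{main} by a direct computation on the given
curve. We cut the curve into four arcs, each having orthogonal end tangents in
$\mathbb E^3$. A single identity, formula~\eqref{identity}, gives the sharp
estimate for every such arc together with its equality case, and Jensen's
inequality adds up the four estimates. No minimizer, deformation, approximation
or inradius estimate is needed.

Three ingredients are borrowed from~\cite{BD2}: the use of the polar curve to
deal with non-smoothness, the cut along a diameter, and the convexity of the
area of a lune as a function of its length. The identity is a Wronskian
computation of the kind used in Sturm's comparison theorem. As far as we know,
it has not appeared in this problem before.

\section{Preliminaries and the main result}

Let $\mathbb S^2(k_1^2)$ denote the sphere of Gaussian curvature $k_1^2$, where
$k_1>0$, and fix $\lambda>0$.

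\begin{definition}
A locally convex curve on $\mathbb S^2(k_1^2)$ is \emph{$\lambda$-convex} if
near each of its points it lies on the convex side of some circle of geodesic
curvature $\lambda$ through that point.
\end{definition}

For a $C^2$ curve this means that its geodesic curvature is at least $\lambda$.
In general the curve may have countably many \emph{vertices}, where the two
one-sided tangents differ. A closed embedded $\lambda$-convex curve $\gamma$
bounds a convex domain. We write $A(\gamma)$ for the area of this domain and
$L(\gamma)$ for the length of $\gamma$.

\begin{definition}
A \emph{$\lambda$-convex lune} is a closed embedded $\lambda$-convex curve made
of two circular arcs of geodesic curvature $\lambda$. The full circle of
curvature $\lambda$ is counted as a lune.
\end{definition}

A lune has two perpendicular axes of symmetry. Up to congruence there is one
lune of each length in $\bigl(0,2\pi/\sqrt{\lambda^2+k_1^2}\,\bigr]$.

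\begin{theorem}[\cite{BD2}]\label{main}
Every closed embedded $\lambda$-convex curve $\gamma\subset\mathbb S^2(k_1^2)$
satisfies
\begin{equation}\label{maineq}
A(\gamma)\geqslant\frac4{k_1^2}\arctan\left(
\frac{\lambda}{\sqrt{\lambda^2+k_1^2}}
\tan\left(\frac{\sqrt{\lambda^2+k_1^2}}{4}\,L(\gamma)\right)\right)
-\frac{\lambda}{k_1^2}L(\gamma).
\end{equation}
Equality holds if and only if $\gamma$ is a $\lambda$-convex lune.
\end{theorem}

\begin{remark}
The proof will show that the argument of the tangent in~\eqref{maineq} is at
most $\pi/2$. When it equals $\pi/2$, the arctangent is read as $\pi/2$.
\end{remark}

The right side of~\eqref{maineq} depends only on the length, so the theorem can
also be put in comparison form.

\begin{theorem}[\cite{BD2}]\label{mainalt}
If a closed embedded $\lambda$-convex curve $\gamma$ and a $\lambda$-convex
lune $\gamma_0$ on $\mathbb S^2(k_1^2)$ have the same length, then
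$A(\gamma)\geqslant A(\gamma_0)$, with equality only when the two curves are
congruent.
\end{theorem}

\section{Proof of the main result}

Rescaling replaces $L$, $A$, $\lambda$ by $k_1L$, $k_1^2A$, $\lambda/k_1$, so
we work on the unit sphere $\mathbb S^2\subset\mathbb E^3$. Let $K$ be the
closed convex domain bounded by $\gamma$, and write $L=L(\gamma)$,
$A=A(\gamma)$. Let $\rho\in(0,\pi/2)$ be the radius of a circle of curvature
$\lambda$, so that $\lambda=\cot\rho$, and put $\mu=\cos\rho$.
Then~\eqref{maineq} reads
\begin{equation}\label{goal}
A+\lambda L\geqslant 4f\Bigl(\frac{L}{4\sin\rho}\Bigr),
\qquad\text{where } f(a)=\arctan(\mu\tan a).
\end{equation}
The function $f$ is strictly convex on $[0,\pi/2]$, because
$f'(a)=\mu/(1-\sin^2\rho\,\sin^2a)$.

We need two classical facts. For the first see~\cite{Bla,Kar}, and
\cite[Section~2.2]{DT1} for the statement without smoothness.

\begin{rolling}
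Every point of $\gamma$ lies on the boundary of a disc of radius $\rho$ that
contains $K$.
\end{rolling}

The second concerns polarity and holds for any convex domain $K$ in an open
hemisphere (see~\cite{San}). The outward unit normals of the great circles
supporting $K$ form the \emph{polar curve} $\gamma^*$, which bounds the convex
domain $K^*=\{N\in\mathbb S^2:\ip{y}{N}\leqslant0\text{ for all }y\in K\}$.
As the normal goes once around $\gamma^*$, the point of contact goes once
around $\gamma$. One has $(\gamma^*)^*=\gamma$, and the Gauss--Bonnet formula
takes the form
\begin{equation}\label{GB}
L(\gamma^*)=2\pi-A(\gamma).
\end{equation}

Let $N(t)$ be an arc-length parametrization of $\gamma^*$, and let
$x(t)\in\gamma$ be the point with outward normal $N(t)$. We first check that
in this parameter the Frenet equations hold whether or not $\gamma$ is smooth.

\begin{lemma}\label{frenet}
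The point $x(t)$ is unique. The vectors $x$, $N$ and $T=N'$ form a Lipschitz
orthonormal frame, and almost everywhere
\begin{equation}\label{fr}
x'=RT,\qquad T'=-Rx-N,\qquad\text{where }0\leqslant R(t)\leqslant1/\lambda.
\end{equation}
\end{lemma}

\begin{proof}
The disc of radius $\rho$ with outward normal $N$ at a boundary point $x$ has
center $x\cos\rho-N\sin\rho$. It consists of the points $y\in\mathbb S^2$ with
\begin{equation}\label{disc}
\ip{y}{N}\leqslant-\frac\lambda2\,|y-x|^2 .
\end{equation}
By the rolling theorem, \eqref{disc} holds for all $y\in K$ if $x\in\gamma$ is
not a vertex and $N$ is the normal at $x$. At a vertex it holds for the two
extreme normals $N_1,N_2$ by continuity. It then holds for the other normals,
since these have the form $c_1N_1+c_2N_2$ with $c_1,c_2\geqslant0$ and
$c_1+c_2\geqslant1$. In particular, $x(t)$ is unique. Adding two instances
of~\eqref{disc}, we get
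\begin{equation}\label{mono}
\lambda\,|x(s)-x(t)|^2\leqslant\ip{x(s)-x(t)}{N(s)-N(t)},
\end{equation}
so $x$ is Lipschitz. As $x(t)$ is the outward normal of $K^*$ at $N(t)$, we
have $T=\pm\,x\times N$, with the sign fixed by the orientation of $\gamma^*$.
Thus $T$ is Lipschitz too. Differentiating the orthonormality relations gives
the two equations in~\eqref{fr}, and~\eqref{mono} gives
$\lambda R^2\leqslant R$.
\end{proof}

Define two nondecreasing functions $\alpha(t)$ and $\beta(t)$, up to additive
constants, by
\[
\alpha'=\frac{R}{\sin\rho},\qquad \beta'=1-\lambda R,
\qquad\text{so that }\ \mu\alpha'+\beta'=1 .
\]
They measure the length of $\gamma$ and its curvature in excess of $\lambda$.
By~\eqref{GB}, their increments over the whole curve are
\begin{equation}\label{totals}
\oint d\alpha=\frac{L}{\sin\rho},\qquad \oint d\beta=2\pi-A-\lambda L .
\end{equation}
On an interval where $\alpha$ is constant, the point $x$ is at rest and the
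frame rotates about it. We call such an interval a \emph{turn}. On an interval
where $\beta$ is constant, the center $x\cos\rho-N\sin\rho$ is at rest, so $x$
runs along a circle of curvature $\lambda$. We call such an interval a
\emph{$\lambda$-arc}.

\begin{definition}
A parameter interval $[t_0,t_1]$ is a \emph{quarter} if $\ip{T(t)}{T(t_1)}$
vanishes at $t=t_0$ and is positive for $t_0<t\leqslant t_1$, or if this is so
after the direction of $t$ is reversed.
\end{definition}

Reversing $t$ replaces $T$ by $-T$. It preserves~\eqref{fr} and the increments
of $\alpha$ and $\beta$. The following estimate is the main step.

\begin{proposition}\label{key}
The increments $a$ and $b$ of $\alpha$ and $\beta$ over a quarter lie in
$[0,\pi/2]$ and satisfy
\[
f(a)+b\leqslant\frac\pi2 .
\]
Equality holds if and only if the quarter consists of one turn and one
$\lambda$-arc, in either order. One of the two may be trivial.
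\end{proposition}

\begin{proof}
Let $[t_0,t_1]$ be the quarter, directed as in the definition. Put $e=T(t_1)$
and
\[
u=-\frac{\ip{x}{e}}{\sin\rho},\qquad v=\ip{\lambda x-N}{e},\qquad w=\ip{T}{e}.
\]
Since $\mu\alpha'+\beta'=1$, equations~\eqref{fr} become
\begin{equation}\label{system}
u'=-w\alpha',\qquad v'=-w\beta',\qquad
w'=(u+\mu v)\alpha'+(v+\mu u)\beta' .
\end{equation}
At $t_1$ we have $(u,v,w)=(0,0,1)$. As $w\geqslant0$, it follows that
$u,v\geqslant0$ on the whole quarter.

Consider the function
\[
F(\alpha,\beta)=\cos\alpha\cos\beta-\mu\sin\alpha\sin\beta .
\]
It satisfies $F_{\alpha\alpha}=F_{\beta\beta}=-F$ and
$F_{\alpha\beta}+\mu F=\sin^2\rho\,\sin\alpha\sin\beta$. Hence,
by~\eqref{system},
\begin{align*}
(Fw+F_\alpha u+F_\beta v)'
&=Fw'+u\,(F_{\alpha\beta}\beta'-F\alpha')+v\,(F_{\alpha\beta}\alpha'-F\beta')\\
&=\sin^2\rho\,\sin\alpha\sin\beta\,(v\alpha'+u\beta').
\end{align*}
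Take $s\in[t_0,t_1]$, normalize $\alpha(s)=\beta(s)=0$, and let $a_s,b_s$ be
the increments over $[s,t_1]$. Integration gives
\begin{equation}\label{identity}
F(a_s,b_s)=w(s)+\sin^2\rho\int_s^{t_1}\sin\alpha\,\sin\beta\,
(v\alpha'+u\beta')\,dt .
\end{equation}

Thus $F(a_s,b_s)\geqslant w(s)$ whenever $\max(a_s,b_s)\leqslant\pi/2$. For
$s>t_0$ this maximum cannot equal $\pi/2$, since that would give
$F(a_s,b_s)\leqslant0<w(s)$. The maximum is continuous in $s$ and vanishes at
$s=t_1$, so $a,b\leqslant\pi/2$. Now $s=t_0$ yields
\[
0\leqslant F(a,b)=\sqrt{\cos^2a+\mu^2\sin^2a}\;\cos\bigl(f(a)+b\bigr),
\]
which is the required inequality.

Equality means that, for $s=t_0$, the integrand in~\eqref{identity} vanishes
almost everywhere. Let $t_*$ be the last point of the quarter at which
$\alpha\beta=0$. Then $[t_0,t_*]$ is a turn or a $\lambda$-arc, and it
contributes nothing to the integral. On $(t_*,t_1]$ both $\sin\alpha\sin\beta$
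and $w$ are positive, while
\[
\int_{t_*}^{t_1}w\,(v\alpha'+u\beta')\,dt=u(t_*)\,v(t_*)
=\int_{t_*}^{t_1}w\,d\alpha\cdot\int_{t_*}^{t_1}w\,d\beta
\]
by~\eqref{system}. So equality holds exactly when $\alpha$ or $\beta$ is
constant on $[t_*,t_1]$.
\end{proof}

It remains to cut $\gamma$ into quarters. A chord $PQ$ of $\gamma$ is a
\emph{double normal} if the great circles perpendicular to it at $P$ and $Q$
support $K$. A longest chord is a double normal: if the angle $yPQ$ were obtuse
for some $y\in K$, moving $P$ towards $y$ would increase the distance to $Q$.
Let $t_P$ and $t_Q$ be the parameters of the two supporting great circles.

\begin{lemma}\label{cut}
If $PQ$ is a double normal, then each of the two parameter intervals with
endpoints $t_P$ and $t_Q$ splits into two quarters.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector orthogonal to $P$ and $Q$. It is orthogonal to
$N(t_P)$ and $N(t_Q)$ as well, so $T=\pm e$ at $t_P$ and at $t_Q$.

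Suppose that $x=x(t)$ differs from $P$ and $Q$, and write
$x=pP+qQ+\ip{x}{e}e$. Then $\ip{x}{N(t_P)}=q\ip{Q}{N(t_P)}$. Both scalar
products are negative by~\eqref{disc}, so $q>0$. Similarly $p>0$. Taking the
scalar product with $N=N(t)$ and using~\eqref{disc} again, we find
\[
\ip{x}{e}\ip{N}{e}=-p\ip{P}{N}-q\ip{Q}{N}>0 .
\]
If instead $x(t)$ is $P$ or $Q$, then $\ip{x}{e}=0$, and $\ip{N}{e}\ne0$ unless
$t$ is $t_P$ or $t_Q$.

Hence inside each of the two intervals $\ip{N}{e}$ has a constant nonzero sign,
and $\ip{x}{e}$ never has the opposite sign. Since
$\ip{T}{e}'=-R\ip{x}{e}-\ip{N}{e}$, the function $\ip{T}{e}$ passes strictly
monotonically from one of the values $\pm1$ to the other. Its zero splits the
interval into two quarters.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{mainalt}]
Choose a double normal $PQ$, and let $a_i,b_i$ be the increments of
$\alpha,\beta$ over the four quarters of Lemma~\ref{cut}. By~\eqref{totals},
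Proposition~\ref{key} and Jensen's inequality,
\begin{equation}\label{chain}
A+\lambda L=\sum_{i=1}^4\Bigl(\frac\pi2-b_i\Bigr)
\geqslant\sum_{i=1}^4f(a_i)
\geqslant4f\Bigl(\frac{L}{4\sin\rho}\Bigr).
\end{equation}
This proves~\eqref{goal}.

Since $a_i\leqslant\pi/2$, we have $L\leqslant2\pi\sin\rho$, so there is a lune
$\gamma_0$ of length $L$. Its axes are double normals, and they cut it into
four congruent quarters, each made of a turn and a $\lambda$-arc. Therefore
$\gamma_0$ gives equality throughout~\eqref{chain}.

Conversely, suppose that $\gamma$ gives equality. Then $a_i=L/(4\sin\rho)$ by
the strict convexity of $f$. Moreover $b_i=\pi/2-f(a_i)$, and every quarter is
made of a turn and a $\lambda$-arc. So each quarter of $\gamma$, together with
the normals at its ends, is congruent to a quarter of $\gamma_0$. If $\gamma_0$
is a circle, then $\beta$ is constant and $\gamma$ is a circle of curvature
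$\lambda$.

Otherwise the two axes of $\gamma_0$ have different lengths. The inward normals
at the four division points of $\gamma$ run along $PQ$ and along two
perpendiculars dropped onto $PQ$. These three segments cut $K$ into four copies
of a quadrant of the lune. Two copies on the same side of $PQ$ share a
perpendicular, which by its length is the same semi-axis in both. So they form
half of the lune, cut along an axis. The two halves share $PQ$, which for the
same reason is the same axis in both. Hence $\gamma$ is congruent to
$\gamma_0$.
\end{proof}

\section{Dual results}

As observed in~\cite{BD2}, polarity converts Theorem~\ref{main} into an
inequality for convex curves with curvature at most $\lambda$. We recall the
deduction, expressing the curvature bound by means of inner discs. A
\emph{racetrack curve} is the boundary of the convex hull of two discs whose
boundaries have curvature $\lambda$.

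\begin{theorem}[\cite{BD2}]
Let $\gamma$ bound a convex domain $K$ in an open hemisphere of
$\mathbb S^2(k_1^2)$, and suppose that every point of $\gamma$ lies on a circle
of curvature $\lambda$ contained in $K$. Put $\omega=2\pi-k_1^2A(\gamma)$. Then
\[
L(\gamma)\leqslant\frac{2\pi}{k_1}+\frac{\omega}{\lambda}
-\frac4{k_1}\arctan\left(\frac{k_1}{\sqrt{\lambda^2+k_1^2}}
\tan\frac{\omega\sqrt{\lambda^2+k_1^2}}{4\lambda}\right),
\]
with equality if and only if $\gamma$ is a racetrack curve.
\end{theorem}

\begin{proof}
Let $k_1=1$. Polarity reverses inclusions and takes discs of radius $\rho$ to
discs of radius $\pi/2-\rho$. Hence $\gamma^*$ is $(1/\lambda)$-convex.
By~\eqref{GB} it has length $\omega$ and encloses the area $2\pi-L(\gamma)$, so
Theorem~\ref{main} for $\gamma^*$ is the stated inequality. Equality means that
$K^*$ is the intersection of two discs of radius $\pi/2-\rho$, that is, $K$ is
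the convex hull of two discs of radius $\rho$.
\end{proof}

\begin{remark}
The symmetry between $\alpha$ and $\beta$ in~\eqref{system} reflects another
duality, familiar from the theory of intersections of congruent balls
(see~\cite{FKV}). On the unit sphere the centers $x\cos\rho-N\sin\rho$ of the
supporting discs of a $\lambda$-convex curve trace a curve of length
$\widehat L=\sin\rho\oint d\beta$. In these terms~\eqref{goal} takes the
symmetric form
\[
F\Bigl(\frac{L}{4\sin\rho},\frac{\widehat L}{4\sin\rho}\Bigr)\geqslant0 .
\]
\end{remark}

\end{document}
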